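\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Dom}{\mathrm{Dom}}

\title{\Large\textbf{Spectra of twisted spin Sutherland models\\ from leading monomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Feh\'er and Pusztai on the spectra of the twisted
spin Sutherland models built on the symmetric powers of the defining representation of $SU(N)$.
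The leading Fourier coefficient of each basic eigenfunction is a monomial with a palindromic
sequence of exponents. This observation classifies the highest weights that label the spectrum,
counts the series into which they fall, and leads to the completeness of the eigenfunctions.
Neither the Pieri formula nor the reduction theory of polar actions is assumed, and one
calculation produces the Hamiltonian for even and for odd $N$.
\end{abstract}

\section{Introduction}

Many relatives of the integrable systems of Calogero \cite{Cal} and Sutherland \cite{Sut} can be
solved by harmonic analysis. The reason, found by Olshanetsky and Perelomov \cite{OP}, is that
their Hamiltonians are radial parts of Laplace operators. Feh\'er and Pusztai \cite{FP} applied
this idea to vector valued functions on a compact Lie group that are equivariant under twisted
conjugation. For $SU(N)$ and the symmetric power $V_{k\lambda_1}$ they obtained matrix
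Schr\"odinger operators with $1/\sin^2$ and $1/\cos^2$ interactions, and found their spectra
\cite[Theorem 5.3]{FP}. The eigenvalues are the Casimir values at the weights $\mu+\chi$. Here $\mu$
is any self-conjugate dominant integral weight, and $\chi$ runs over an explicit list with one
member for each spin state of the model.

Our purpose is to prove this theorem by more elementary means. The original proof, which is the only
one known to us, has two parts. The first identifies the Hamiltonian with the Laplacian on
equivariant functions. It rests on a reduction theorem for polar actions \cite{FPpolar}, on the
geometry of twisted conjugacy classes \cite{MW}, and on calculations with folded root systems that are
done separately for even and odd $N$. The second part solves a system of difference equations
supplied by the Pieri formula.

We use instead the leading coefficient of an intertwining operator. This is a monomial of weight
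$\Lambda^*-\Lambda$, so its exponents are visibly palindromic and there are no equations to solve.
The palindromic monomials are also the spin states. Hence finitely many eigenfunctions span the spin
space at almost every point, and completeness follows from the Stone--Weierstrass theorem. Thus
we never need to know that the torus meets every twisted conjugacy class, what the isotropy groups
are, or how the Haar measure decomposes. Of the reduction theory only a pointwise differential
identity remains, and we verify it directly.

Several of the tools have a history. The description of intertwiners by their leading coefficients,
whose short proof we include, is due to Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}
(see the survey \cite{Kh}). Traces of intertwiners serve as Sutherland eigenfunctions in \cite{EFK}.
Etingof and Schiffmann \cite{ES} studied twisted traces over Verma modules, and obtained for them a
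second order equation and an eigenbasis in a space of formal series. Closest to our algebraic
step is the work of Xiao and Zhu \cite{XZ}. They showed for general simply connected semisimple groups
that the twisted equivariant polynomial functions form a free module over the invariants, and
determined its rank. Generating all vector valued spherical functions from finitely many lowest ones
is also a familiar device in the theory of matrix valued orthogonal polynomials \cite{HP,KPR}.
Our proof does not assume any of these results.

Chapter 2 defines the models and states the two textbook facts about representations that we need.
Chapter 3 relates the Hamiltonian to the Laplacian, and Chapter 4 finds the relevant highest weights.
The result of Feh\'er and Pusztai is stated and proved as Theorem 5.1 in Chapter 5, and Chapter 6
contains some closing comments. The appendix matches our formula for the Hamiltonian with the two
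formulae of \cite{FP}, and corrects a misprinted coefficient in one of them.

\section{Some facts about $SU(N)$ and the twisted models}

This chapter contains only definitions and standard material.

\subsection{Conventions}

Fix $N\geq 3$ and $k\in\bZ_+=\{0,1,\ldots\}$, and put $G:=SU(N)$, $n:=[N/2]$ and $i':=N+1-i$.
The scalar product $(X,Y):=-\tr(XY)$ on $su(N)$ defines the biinvariant Laplacian $\Delta_G$.
We regard weights as real traceless diagonal matrices by means of $\langle X,Y\rangle:=\tr(XY)$.
The fundamental weights are $\lambda_1,\ldots,\lambda_{N-1}$, with sum
$\varrho=\frac12\diag(N-1,N-3,\ldots,1-N)$. The set of dominant integral weights is $L^+$, and
$(\pi_\Lambda,V_\Lambda)$ is the irreducible representation with highest weight $\Lambda\in L^+$
and highest weight vector $v_\Lambda$. The matrices $e_i:=E_{i,i+1}$ generate the Lie algebra
$\fn$ of strictly upper triangular matrices. Besides the elements of highest weight theory we use
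the following.

\begin{itemize}
\item[(A)] The algebra of polynomial functions on $G$, that is, of polynomials in the entries of
$y$ and $\bar y$, is the direct sum of the spaces $\cR_\Lambda$ of matrix elements of the $\pi_\Lambda$.
Each element of $\cR_\Lambda$ equals $\tr(A\pi_\Lambda(y))$ for a unique
$A\in\mathrm{End}(V_\Lambda)$, and $\Delta_G$ acts on $\cR_\Lambda$ as the scalar
$-\langle\Lambda+2\varrho,\Lambda\rangle$. See \cite[Chapters IV and V]{Kn}.

\item[(B)] Let $\Lambda=\sum_i M^i\lambda_i\in L^+$. As an $\fn$-module, the dual space
$V_\Lambda^*$ is generated by its lowest weight vector $\xi$, of weight $-\Lambda$, with the defining
relations $e_i^{M^i+1}\xi=0$. This is \cite[\S 21.4]{Hu}, with positive and negative roots
interchanged.
\end{itemize}

With $J:=\sum_i(-1)^iE_{i',i}$, the diagram involution of $G$ and its differential are
\begin{equation}
\Theta(g):=J\bar gJ^{-1},\qquad \theta(E_{i,j})=-(-1)^{i+j}E_{j',i'}.
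\end{equation}
Note that $\theta(e_i)=e_{N-i}$. The conjugate weight $\Lambda^*:=\Lambda\circ\theta$ arises from
$\Lambda$ by reversing the diagonal entries and changing their signs, and
$\lambda_i^*=\lambda_{N-i}$. The $\theta$-fixed diagonal elements of $su(N)$ form the space
\begin{equation}
\cT^+=\{\ri q\mid q=\diag(q_1,\ldots,q_N),\ q_{i'}=-q_i\in\bR\}.
\end{equation}
In the coordinates $q_1,\ldots,q_n$ its flat Laplacian is
$\Delta_0=\frac12\sum_{a=1}^n\partial^2/\partial q_a^2$.

We realize $W:=V_{k\lambda_1}$ as the space of homogeneous polynomials of degree $k$ in
$z_1,\ldots,z_N$, with a $G$-invariant Hermitian product. The matrix $E_{i,j}$ acts as $z_i\partial_j$,
where $\partial_j:=\partial/\partial z_j$, and $\hat n_i:=z_i\partial_i$. Products of Lie algebra
elements applied to vectors of $W$ always mean products of these operators.
The monomials $z^C=z_1^{C^1}\cdots z_N^{C^N}$ in $W$ have the pairwise distinct weights
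\begin{equation}
w_C=\diag(C^1,\ldots,C^N)-\frac kN\mathbf{1}=\sum_{i=1}^{N-1}(C^i-C^{i+1})\lambda_i .
\label{wC}
\end{equation}
Since $\langle w_C,q\rangle=\sum_{a=1}^n(C^a-C^{a'})q_a$, the \emph{spin space}
$W_0:=W^{\cT^+}$ has the basis $\{z^C\}_{C\in\Pi}$, labelled by the palindromic sequences
\begin{equation}
\Pi:=\Big\{C\in\bZ_+^N\ \Big|\ C^{i'}=C^i\ \ \forall i,\quad \sum_{i=1}^NC^i=k\Big\}.
\label{Pi}
\end{equation}

\subsection{Definition of the models}

The configuration space is the bounded open polytope $\Omega\subset\bR^n$ given by
$0<q_n<\cdots<q_1$, together with $q_1+q_2<\pi$ for even $N$ and $2q_1<\pi$ for odd $N$.
Put $\epsilon:=N+1-2n\in\{1,2\}$. The function
\begin{equation}
D(q):=\prod_{a=1}^n\sin(\epsilon q_a)\prod_{1\leq a<b\leq n}\sin(q_a-q_b)\sin(q_a+q_b)
\label{D}
\end{equation}
is positive on $\Omega$ and vanishes on its boundary. With
$E^\pm_{i,j}:=\frac12(E_{i,j}\pm\theta(E_{i,j}))$, the \emph{twisted spin Sutherland Hamiltonian} is
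\begin{align}
H&:=\Delta_0+\langle\varrho,\varrho\rangle+U(q),\label{H}\\
U(q)&:=-\frac14\Big(\sum_{i=1}^N\hat n_i^2-\frac{k^2}N\Big)
-\frac14\sum_{1\leq i\neq j\leq N}\left(\frac{E^+_{i,j}}{\sin^2\frac{q_i-q_j}2}
+\frac{E^-_{i,j}}{\cos^2\frac{q_i-q_j}2}\right)E_{j,i}.\label{U}
\end{align}
For $j=i'$ one of the two numerators is zero, and that fraction is omitted.
The operator $U(q)$ preserves $W_0$, because $E^\pm_{i,j}$ and $E_{j,i}$ have opposite weights
under $\cT^+$.

Call a function $F\colon G\to W$ \emph{equivariant} if
\begin{equation}
F(\Theta(g)yg^{-1})=g\cdot F(y)\qquad\forall g,y\in G.
\label{equiv}
\end{equation}
Taking $g\in\exp\cT^+$ shows that then $F(e^{\ri q})\in W_0$. We consider $H$ in
$L^2(\Omega,W_0)$, with Lebesgue measure, on the domain
\begin{equation}
\Dom(H):=\{\psi_F\mid F\text{ smooth and equivariant}\},\qquad
\psi_F(q):=D(q)F(e^{\ri q}).
\label{dom}
\end{equation}
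This is the domain used in \cite{FP}, whose density factor $\delta^{1/2}$ is a constant multiple of
$D$. Collecting the terms of (\ref{U}) that have equal denominators gives the operators (5.19) and
(5.20) of that paper; see Appendix A.

\section{The Hamiltonian as a radial part}

We compute the radial part of $\Delta_G$ by the classical device (cf.\ \cite{OP,He}) of
differentiating the equivariance condition twice.

\subsection{The density}

Fix $q\in\Omega$, and put $y:=e^{\ri q}$ and $S:=\mathrm{Ad}_{y}^{-1}\circ\theta$. This orthogonal
automorphism of $su(N)$ is the identity on $\cT^+$, so it preserves $\cM:=(\cT^+)^\perp$.
It equals $-1$ on the diagonal matrices in $\cM$, which are the palindromic ones, and
\begin{equation}
SE^\pm_{i,j}=\pm e^{-\ri(q_i-q_j)}E^\pm_{i,j}\qquad(i\neq j).
\label{S}
\end{equation}
Hence a pair $\{E_{i,j},E_{j',i'}\}$ with $j\neq i,i'$ contributes the factor $2|\sin(q_i-q_j)|$
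to $|\det_\cM(S-1)|$. For the pairs above the diagonal, $q_i-q_j$ runs once through $q_a\pm q_b$
($a<b\leq n$) and, if $N$ is odd, through $q_a$ ($a\leq n$). As $\theta(E_{a,a'})=(-1)^NE_{a,a'}$,
the matrix $E_{a,a'}$ contributes $2|\sin q_a|$ for even $N$ and $2|\cos q_a|$ for odd $N$.
The same factors occur below the diagonal, and therefore
\begin{equation}
|\det\nolimits_\cM(S-1)|=c\,D(q)^2
\label{det}
\end{equation}
with a constant $c>0$. In particular, $\ker(S-1)=\cT^+$.

The quotient $\sin((\epsilon+2j)x)/\sin(\epsilon x)$ is a polynomial of degree $j$ in $\cos2x$, and
$\cos2q_b-\cos2q_a=2\sin(q_a-q_b)\sin(q_a+q_b)$. By Vandermonde's formula, $D$ is thus a constant
multiple of $\det\big[\sin((N+1-2a)q_b)\big]_{a,b=1}^n$. Each term of this determinant is an
eigenfunction of $\Delta_0$ with eigenvalue $-\frac12\sum_{a=1}^n(N+1-2a)^2$, so
\begin{equation}
\Delta_0D=-\langle\varrho,\varrho\rangle D.
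\label{DD}
\end{equation}

\subsection{Differentiation of the equivariance condition}

Let $F$ be smooth and equivariant, and put $f(q):=F(e^{\ri q})$. Write $\partial_Y$ for the
left-invariant vector field of $Y\in su(N)$. Choose an orthonormal basis $\{Y_\alpha\}$ of $\cM$
and let $X_\alpha:=(S-1)^{-1}Y_\alpha\in\cM$. Then
\[
\Theta(e^{tX_\alpha})\,y\,e^{-tX_\alpha}=y\,e^{tSX_\alpha}e^{-tX_\alpha}
=y\exp\Big(tY_\alpha+\frac{t^2}2[X_\alpha,Y_\alpha]+O(t^3)\Big).
\]
So the second derivative of (\ref{equiv}) along $g=e^{tX_\alpha}$ at $t=0$ reads
$(\partial_{Y_\alpha}^2F+\partial_{[X_\alpha,Y_\alpha]}F)(y)=X_\alpha^2f(q)$.
Summing over $\alpha$ and adding the second derivatives along $\cT^+$, we get
\begin{equation}
(\Delta_GF)(y)=\Delta_0f(q)-(\partial_ZF)(y)+\sum_\alpha X_\alpha^2f(q),
\qquad Z:=\sum_\alpha[X_\alpha,Y_\alpha].
\label{rad}
\end{equation}

The vector $Z$ does not depend on the orthonormal basis. Passing to the basis $\{SY_\alpha\}$ shows
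that $SZ=Z$, whence $Z\in\cT^+$. The derivative of $S$ with respect to $\ri q$ in a direction
$h\in\cT^+$ is $-\ad_hS$, and $\tr_\cM\ad_h=0$. Consequently
\[
(Z,h)=\sum_\alpha([h,X_\alpha],Y_\alpha)=\tr_\cM\big(\ad_h(S-1)^{-1}\big)
=\tr_\cM\big(\ad_hS(S-1)^{-1}\big)=-\partial_h\log D^2,
\]
where the last step uses (\ref{det}). Thus $Z=-2D^{-1}\operatorname{grad}D$. By (\ref{DD}), the first
two terms on the right of (\ref{rad}) then add up to
$D^{-1}(\Delta_0+\langle\varrho,\varrho\rangle)(Df)$.

For the last term, let $K:=(S-1)^{-1}(S^{-1}-1)^{-1}$ on $\cM$, and let $\{\ri h_\beta\}$ be an
orthonormal basis of the diagonal part of $\cM$. Since $S$ is orthogonal, and $E_{i,j}$ and $-E_{j,i}$
are dual to each other, we have
\[
\sum_\alpha X_\alpha^2=\sum_\alpha(KY_\alpha)Y_\alpha
=-\frac14\sum_\beta h_\beta^2-\sum_{i\neq j}(KE_{i,j})E_{j,i}.
\]
For $C\in\Pi$ the operator $\sum_\beta h_\beta^2$ multiplies $z^C$ by
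$\langle w_C,w_C\rangle=\sum_i(C^i)^2-k^2/N$, because $\ri w_C\in\cM$. By (\ref{S}), $K$ divides
$E^+_{i,j}$ by $4\sin^2\frac{q_i-q_j}2$ and $E^-_{i,j}$ by $4\cos^2\frac{q_i-q_j}2$.
Hence $\sum_\alpha X_\alpha^2=U(q)$ on $W_0$. As the $X_\alpha$ act anti-Hermitian, we have proved
the following.

\bigskip\noindent
\textbf{Proposition 3.1.} \emph{The operator $U(q)$ on $W_0$ is Hermitian, and
$H\psi_F=\psi_{\Delta_GF}$ holds on $\Omega$ for every smooth equivariant function $F$.}

\section{Which highest weights occur?}

Let $N^{\Lambda^*}_{\Lambda,k\lambda_1}$ be the multiplicity of $V_{\Lambda^*}$ in
$V_\Lambda\otimes W$, and call $\Lambda\in L^+$ \emph{admissible} if it is not zero.
For $C\in\Pi$ define
\begin{equation}
\chi_C:=\sum_{i=1}^{N-1}C^{i+1}\lambda_i.
\label{chi}
\end{equation}
Since $C$ is palindromic, $\chi_C^*=\sum_{i=1}^{N-1}C^i\lambda_i$, and (\ref{wC}) says that
$w_C=\chi_C^*-\chi_C$.

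\bigskip\noindent
\textbf{Proposition 4.1.} \emph{A weight $\Lambda\in L^+$ is admissible if and only if
$\Lambda=\mu+\chi_C$ with $C\in\Pi$ and $\mu=\mu^*\in L^+$. In that case the highest weight vectors of
weight $\Lambda^*$ in $V_\Lambda\otimes W$ are the multiples of a single vector}
\begin{equation}
v_\Lambda\otimes z^C+(\text{terms whose first factor has lower weight}).
\label{sing}
\end{equation}

\noindent
\textbf{Proof.} Write $\Lambda=\sum_iM^i\lambda_i$. A vector of $V_\Lambda\otimes W$ killed by $\fn$
is an $\fn$-module map $s\colon V_\Lambda^*\to W$. By (B), taking the leading coefficient $u=s(\xi)$
identifies such vectors of weight $\Lambda^*$ with the vectors $u\in W$ of weight
$\Lambda^*-\Lambda$ that satisfy $e_i^{M^i+1}u=0$ for all $i$.

A weight vector of $W$ is a multiple of one monomial $z^C$. The diagonal matrix
$\Lambda^*-\Lambda$ is palindromic, so only $C\in\Pi$ can occur. The condition
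$w_C=\Lambda^*-\Lambda$ then says that $\Lambda-\chi_C$ is self-conjugate. Since
$e_i=z_i\partial_{i+1}$, the conditions $e_i^{M^i+1}z^C=0$ say that $M^i\geq C^{i+1}$, that is,
$\Lambda-\chi_C$ is dominant. \emph{Q.E.D.}

\bigskip
We now turn these vectors into eigenfunctions. By (A), a $W$-valued function with components in
$\cR_\Lambda$ equals $\tr_{V_\Lambda}(\Phi\,\pi_\Lambda(y))$ for a unique linear map
$\Phi\colon V_\Lambda\to V_\Lambda\otimes W$. By the cyclicity of the trace, this function is
equivariant exactly if $\Phi$ intertwines $\pi_\Lambda\circ\Theta$ with the tensor product
representation. The representation $\pi_\Lambda\circ\Theta$ has the highest weight $\Lambda^*$ and the
highest weight vector $v_\Lambda$. So a non-zero intertwiner exists precisely for admissible
$\Lambda=\mu+\chi_C$, and it is unique up to a factor.

Normalize $\Phi v_\Lambda$ to be the vector (\ref{sing}), and call the resulting function $F_\Lambda$.
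Evaluating the trace in a basis of weight vectors gives
\begin{equation}
F_\Lambda(e^{\ri q})=e^{\ri\langle\Lambda,q\rangle}
\Big(z^C+\sum_\gamma e^{-\ri\langle\gamma,q\rangle}u_\gamma\Big),\qquad u_\gamma\in W,
\label{lead}
\end{equation}
where $\gamma$ runs over finitely many non-zero sums of positive roots. The right side is an entire
$W_0$-valued function of $q_1,\ldots,q_n$. Along $q=-\ri t\varrho$ the bracket tends to $z^C$ as
$t\to+\infty$, since $\langle\gamma,\varrho\rangle>0$. In particular the function is not zero.
Moreover, the determinant of the brackets belonging to the weights $\chi_C$, $C\in\Pi$, taken in
the basis $\{z^C\}$ of $W_0$, tends to $1$. It is therefore a non-zero entire function, and its real
zeros form a null set. Since each $\cR_\Lambda$ is stable under left and right translations,
we arrive at the next statement.

\bigskip\noindent
\textbf{Proposition 4.2.} \emph{The functions $F_\Lambda$, with $\Lambda$ admissible, span the space of
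equivariant polynomial functions. None of the functions $\psi_\Lambda:=\psi_{F_\Lambda}$ is zero, and
for almost every $q\in\Omega$ the vectors $\psi_{\chi_C}(q)$, $C\in\Pi$, form a basis of $W_0$.}

\section{Determination of the spectra}

We can now prove Theorem 5.3 of \cite{FP}, along with the essential self-adjointness that its
statement presupposes.

\bigskip\noindent
\textbf{Theorem 5.1.} \emph{Let $N\geq3$ and $k\in\bZ_+$. The weights $\Lambda\in L^+$ with
$N^{\Lambda^*}_{\Lambda,k\lambda_1}=1$ are exactly
\begin{equation}
\Lambda=\mu+\chi_C,\qquad\mu=\mu^*\in L^+,\quad C\in\Pi,
\label{adm}
\end{equation}
with $\Pi$ and $\chi_C$ as in (\ref{Pi}) and (\ref{chi}). For all other weights this multiplicity is
zero. The number of distinct weights $\chi_C$ is $\dim V_{k\lambda_1}^{\cT^+}$, and there are none if
$N$ is even and $k$ is odd. The Hamiltonian (\ref{H}) is essentially self-adjoint on the domain
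(\ref{dom}), and its closure has the spectrum}
\begin{equation}
\{-\langle\Lambda+2\varrho,\Lambda\rangle\mid\Lambda\text{ as in (\ref{adm})}\}.
\label{spec}
\end{equation}

\noindent
\textbf{Proof.} The multiplicities are given by Proposition 4.1. The map $C\mapsto\chi_C$ is injective
because $\sum_iC^i=k$, and $\Pi$ labels a basis of $W_0$. This gives the count. A palindromic
sequence of even length has an even sum, which gives the parity condition.

The functions in $\Dom(H)$ extend smoothly to $\bR^n$ and vanish on the boundary of $\Omega$.
By Proposition 3.1, $H$ maps them to bounded functions and $U(q)$ is Hermitian. So $H$ is symmetric by
Green's formula. By (A) and Propositions 3.1 and 4.2, $\psi_\Lambda$ is a non-zero eigenvector with
eigenvalue $-\langle\Lambda+2\varrho,\Lambda\rangle$. A symmetric operator with a total set of
eigenvectors is essentially self-adjoint, and the spectrum of its closure is the closure of the
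corresponding set of eigenvalues. The set (\ref{spec}) has no finite accumulation point. It thus
remains to show that the $\psi_\Lambda$ are total in $L^2(\Omega,W_0)$.

We first check that invariant polynomials separate the points of $\overline\Omega$.
Under $y\mapsto\Theta(g)yg^{-1}$ the matrix $\Theta(y)y$ is conjugated by $g$, so the traces of its
powers are invariant. At $y=e^{\ri q}$ they are real and determine the eigenvalues of $e^{2\ri q}$,
hence the numbers $|\cos q_1|,\ldots,|\cos q_n|$ up to order. On $\overline\Omega$ we have
$q_a\in[0,\pi]$ and
\[
|\cos q_1|\leq\cos q_2\leq\cdots\leq\cos q_n,
\]
so only the sign of $\cos q_1$ is still unknown. For odd $N$ we have $\cos q_1\geq0$. For even $N$ note
that $B:=J^{-1}y$ transforms into $\bar gB\bar g^{\,T}$, so the Pfaffian of $B-B^T$ is invariant.
At $y=e^{\ri q}$ the matrix $B-B^T$ is antidiagonal with entries $2(-1)^i\cos q_i$. Its Pfaffian is a
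fixed non-zero real multiple of $\prod_{a=1}^n\cos q_a$, and supplies the missing sign whenever
$\cos q_1\neq0$. By the Stone--Weierstrass theorem, the functions $p(e^{\ri q})$, with $p$ an invariant
polynomial, are therefore uniformly dense in $C(\overline\Omega)$.

Now let $\varphi\in L^2(\Omega,W_0)$ be orthogonal to all $\psi_\Lambda$. For every invariant
polynomial $p$ and every $C\in\Pi$, the product $pF_{\chi_C}$ is an equivariant polynomial function.
By Proposition 4.2 it is a linear combination of the $F_\Lambda$, and hence
\[
\int_\Omega p(e^{\ri q})\,\big(\varphi(q),\psi_{\chi_C}(q)\big)_W\,\mathrm{d}q=0 .
\]
The density just proved forces the integrable function $(\varphi,\psi_{\chi_C})_W$ to vanish almost
everywhere. The vectors $\psi_{\chi_C}(q)$ span $W_0$ almost everywhere, so $\varphi=0$.
\emph{Q.E.D.}

\bigskip\noindent
\textbf{Remark 5.2.} The multiplicity of an eigenvalue is the number of weights (\ref{adm}) that
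produce it, because the $\psi_\Lambda$ are linearly independent. Indeed, suppose that there is a
non-trivial relation among the functions (\ref{lead}), and choose a weight $\Lambda$ in it with
$\langle\Lambda,\varrho\rangle$ maximal. Its leading term $e^{\ri\langle\Lambda,q\rangle}z^C$ could only
cancel against other leading terms. But the exponential determines $\Lambda+\Lambda^*$ and the
monomial determines $\Lambda^*-\Lambda$, so no other weight has this leading term.

\section{Conclusion}

In the proof above the sequence $C$ labels at once a series of admissible weights, a spin state and a
leading Fourier coefficient. This explains why the number of series equals the dimension of the spin
space, which was found in \cite{FP} by comparing two lists. It also lets this equality take over the
work done there by the global theory of reduction. The sequence $C$ is the same one that appears in the
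Pieri formula. Its symmetry becomes immediate once it is read as the exponent of a vector of weight
$\Lambda^*-\Lambda$.

The general framework of \cite{FP} also constructs models for other groups and representations, which
we have not considered. Proposition 4.1 is as short as it is because the weight spaces of $W$ are
one-dimensional. For higher weight multiplicities, the filtrations of \cite{XZ} are the natural
substitute for the monomials. Closed formulae for the lower coefficients $u_\gamma$ in (\ref{lead})
are not provided by our argument.

\appendix

\section{On the oscillator form of the Hamiltonian}

This appendix only translates (\ref{H}) into the notation of \cite{FP}, where $z_i$ and
$\partial_i$ are called $a_i^\dagger$ and $a_i$. Our constant
$\langle\varrho,\varrho\rangle=N(N^2-1)/12$ agrees with both cases of equation (A.7) there. Put
\[
\cA_{i,j}:=2\hat n_i\hat n_j+\hat n_i+\hat n_j,\qquad
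\cB_{i,j}:=(-1)^{i+j}(z_iz_{i'}\partial_j\partial_{j'}+z_jz_{j'}\partial_i\partial_{i'}).
\]
For $j\neq i,i'$ we have
\[
2E^\pm_{i,j}E_{j,i}=\hat n_i(\hat n_j+1)\mp(-1)^{i+j}z_jz_{j'}\partial_i\partial_{i'}.
\]
Since $\hat n_{i'}=\hat n_i$ on $W_0$, the terms $(i,j)$, $(j,i)$, $(i',j')$, $(j',i')$ of the last sum
in (\ref{U}) add up to
\[
P_{i,j}:=\frac{\cA_{i,j}-\cB_{i,j}}{\sin^2\frac{q_i-q_j}2}
+\frac{\cA_{i,j}+\cB_{i,j}}{\cos^2\frac{q_i-q_j}2}.
\]
The terms $(a,a')$ and $(a',a)$ add up to $\cA_{a,a}/\sin^2q_a$ for even $N$ and to
$\cA_{a,a}/\cos^2q_a$ for odd $N$. For $N=2n$ and $k=2\kappa$ we thus obtain
\begin{equation}
U=\frac{\kappa^2}{2n}-\frac12\sum_{a=1}^n\hat n_a^2
-\frac14\sum_{a=1}^n\frac{\cA_{a,a}}{\sin^2q_a}
-\frac14\sum_{1\leq a<b\leq n}(P_{a,b}+P_{a,b'}).
\label{even}
\end{equation}
For $N=2n+1$ let $\hat m:=\hat n_{n+1}$. The expression $\sum_i\hat n_i^2-(\sum_i\hat n_i)^2/N$ does not
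change when $\hat m$ is subtracted from every $\hat n_i$, and so
\begin{align}
U={}&\frac1{2n+1}\Big[\sum_{a=1}^n(\hat n_a-\hat m)\Big]^2-\frac12\sum_{a=1}^n(\hat n_a-\hat m)^2
\nonumber\\
&-\frac14\sum_{a=1}^n\Big(P_{a,n+1}+\frac{\cA_{a,a}}{\cos^2q_a}\Big)
-\frac14\sum_{1\leq a<b\leq n}(P_{a,b}+P_{a,b'}).
\label{odd}
\end{align}
Here $\cA_{a,b'}=\cA_{a,b}$ and $\cB_{a,b'}=(-1)^{N+1}\cB_{a,b}$. For odd $N$ we have $q_{n+1}=0$, and
$\cA_{a,n+1}$ and $-\cB_{a,n+1}$ are the operators $\mathcal{C}_a$ and $\mathcal{D}_a$ of \cite{FP}.
With these substitutions (\ref{even}) and (\ref{odd}) give equations (5.19) and (5.20) of that paper.

There is one discrepancy. The text of (5.20) from which we worked has $1/(2n)$ in place of the first
coefficient $1/(2n+1)$ of (\ref{odd}). This is a misprint, since equations (3.30) and (C.4) of \cite{FP},
from which (5.20) is derived, also give $1/(2n+1)$. As a check, for $N=3$ and $k=1$ our operator is
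\[
H=\frac12\frac{\mathrm{d}^2}{\mathrm{d}q_1^2}+\frac{11}6-\frac1{\sin^2q_1}.
\]
It has the eigenfunction $\sin^2q_1\cos q_1$ with eigenvalue
$-\frac83=-\langle\lambda_1+2\varrho,\lambda_1\rangle$, as the theorem predicts. The coefficient
$1/(2n)$ would shift every eigenvalue of this model by $\frac16$.

\end{document}
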